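\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{A short proof of the Cibulka--Kyn\v{c}l bound\\ on F\"uredi--Hajnal limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $k\times k$ permutation matrix $P$, let $\ex_P(n)$ be the largest number of $1$-entries that an $n\times n$ binary matrix can have without containing $P$. The limit $c_P$ of $\ex_P(n)/n$ is known as the F\"uredi--Hajnal limit of $P$. Cibulka and Kyn\v{c}l proved that $c_P\le 2^{O(r^{1/3}k^{2/3}\log^2k)}$ whenever each vector is the difference of fewer than $r$ pairs of $1$-entries of $P$. It follows that $c_P$ is subexponential in $k$ for almost all $P$.

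We give a short, self-contained proof of their theorem. A single count of triples finds $P$ in every nearly full $5k\times 5k$ matrix, and a single inequality for rectangular matrices turns this into the bound on $c_P$. The proof needs no greedy algorithm, no local lemma and no previous bound on $\ex_P(n)$.
\end{abstract}

\section{Introduction}

All our matrices are \emph{binary}, meaning that each entry is $0$ or $1$. The position $(i,j)$ lies in row $i$ and column $j$, and $[n]$ stands for $\{1,\dots,n\}$. A permutation $\pi$ of $[k]$ is represented by the \emph{$k$-permutation matrix} $P$, the $k\times k$ matrix with $1$-entries exactly at the positions $(i,\pi(i))$. A matrix $A$ \emph{contains} $P$ if it has rows $a_1<\dots<a_k$ and columns $b_1<\dots<b_k$ such that the entry at $(a_i,b_{\pi(i)})$ is $1$ for every $i\in[k]$. Otherwise $A$ \emph{avoids} $P$.

Write $\ex_P(n)$ for the largest number of $1$-entries in a $P$-avoiding $n\times n$ matrix. This function is superadditive~\cite[Lemma 1(ii)]{PachTardos}, so the \emph{F\"uredi--Hajnal limit}
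\[
c_P=\lim_{n\to\infty}\frac{\ex_P(n)}{n}
\]
exists. F\"uredi and Hajnal~\cite{FurediHajnal} conjectured that it is always finite. Marcus and Tardos~\cite{MarcusTardos} confirmed this with the bound $c_P\le 2k^4\binom{k^2}{k}$, and by a reduction of Klazar~\cite{Klazar} they thereby also proved the Stanley--Wilf conjecture. Fox~\cite{Fox} lowered the bound to $2^{O(k)}$, and showed that almost all $k$-permutation matrices satisfy $c_P\ge 2^{k^{\Omega(1)}}$.

Cibulka and Kyn\v{c}l~\cite{CK} obtained an upper bound of the form $2^{o(k)}$ for almost all $P$. They deduced it from a deterministic theorem, stated below as Theorem~\ref{thm:main}, whose proof has two parts. The first part shows that a nearly full $4k\times4k$ matrix contains $P$, by an amortized analysis of $2k+1$ simultaneous runs of a greedy algorithm. The second part~\cite[Theorem 1.5]{CK} converts this into a bound on $c_P$. It estimates the number of dense rows in a narrow matrix and substitutes the result into Fox's version of the Marcus--Tardos recursion.

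Recently Geneson~\cite{Geneson} improved the bound for random $P$ to $2^{O(\sqrt{k}\log^{5/2}k)}$. He replaces the first part by an application of the Lov\'asz local lemma, and quotes the second part from~\cite{CK}. His hypothesis limits the number of $1$-entries of $P$ in the cells of a square grid, and his paper does not treat the class of matrices in Theorem~\ref{thm:main}.

\paragraph{Repetitions.}
We identify an entry with its position, a vector in $\mathbb{Z}^2$. Following~\cite{CK}, we call a permutation matrix \emph{$r$-repetition-free} if every nonzero vector is equal to $p'-p$ for fewer than $r$ ordered pairs $(p,p')$ of its $1$-entries. Note that every $k$-permutation matrix is $k$-repetition-free.

\paragraph{Contractions.}
Cut a matrix $A$ into \emph{bands} of consecutive rows. \emph{Contracting} the bands replaces each band by one row, whose $1$-entries are in the nonzero columns of that band. If $A$ avoids a permutation matrix $P$, then so does the contracted matrix. Indeed, an occurrence of $P$ uses at most one $1$-entry from each contracted row, and this entry can be lifted to a $1$-entry of $A$ in the same band and column. Deleting rows or columns and appending zero columns also preserve avoidance.

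\subsection{Results}

We give a new proof of the main theorem of~\cite{CK} and of its corollary.

\begin{theorem}[{Cibulka and Kyn\v{c}l~\cite[Theorem 1.1]{CK}}]
\label{thm:main}
For all integers $k,r\ge2$, every $r$-repetition-free $k$-permutation matrix $P$ satisfies
\[
c_P\le 2^{O(r^{1/3}k^{2/3}\log^2k)},
\]
where the implied constant is absolute.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{CK}}]
\label{cor:random}
With probability tending to $1$ as $k\to\infty$, a uniformly random $k$-permutation matrix $P$ satisfies
\[
c_P\le 2^{O(k^{2/3}\log^{7/3}k/(\log\log k)^{1/3})}.
\]
\end{corollary}

We keep the two-part plan of~\cite{CK} and replace the argument in each part. For the first part, we cut $P$ into narrow vertical strips and translate them into a nearly full matrix. A strip that meets a $0$-entry slides to the right once, just far enough to move the offending entry onto a $1$-entry. Counting shows that for some translation no strip fails twice. The observation that two $0$-entries determine a difference of two $1$-entries of $P$ comes from~\cite[Section 4]{CK}, as does the preliminary deletion of rows and columns with many $0$-entries. Shifting intervals of $P$ separately is also the starting point of Geneson's argument~\cite{Geneson}, where the shifts are independent random variables.

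For the second part, we prove the following variant of~\cite[Theorem 1.5]{CK}.

\begin{theorem}
\label{thm:transfer}
If $u$ and $h$ are positive integers and $P$ is a permutation matrix with $\ex_P(u)\le(1-1/h)u^2$, then
\[
c_P\le u^{\lceil h\ln(3h^2u^2)\rceil}.
\]
\end{theorem}

Here one inequality, Lemma~\ref{lem:product}, does the work of both the estimate for narrow matrices and the Marcus--Tardos recursion. Contraction is the basic tool of~\cite{MarcusTardos}, and the idea of contracting rows and columns in separate steps appears in~\cite[Section 7]{CK}.

Section~\ref{sec:random} derives Corollary~\ref{cor:random} from Theorem~\ref{thm:main}. Theorem~\ref{thm:transfer} is proved in Section~\ref{sec:transfer} and Theorem~\ref{thm:main} in Section~\ref{sec:embedding}. The only fact we take from the literature is the existence of the limit $c_P$. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

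\section{Random permutation matrices have few repetitions}
\label{sec:random}

A slightly weaker form of~\cite[Theorem 2.2]{CK} is enough for the corollary.

\begin{lemma}
\label{lem:random}
For $1\le r\le k/4$, a uniformly random $k$-permutation matrix fails to be $r$-repetition-free with probability at most $2k^2\,2^r/r!$.
\end{lemma}

\begin{proof}
If the matrix of $\pi$ fails, then there are integers $0<d<k$ and $|d'|<k$ and an $r$-element set $I\subseteq[k-d]$ such that $\pi(i+d)=\pi(i)+d'$ for all $i\in I$. Fix $d$, $d'$ and $I$, and reveal $\pi$ on $I\cup(I+d)$ in increasing order of the argument. When we reach $i+d$ with $i\in I$, its required value is already known, and its actual value is uniform among at least $k-2r\ge k/2$ possibilities. So the probability of failure is at most $2k^2\binom{k}{r}(2/k)^r\le 2k^2\,2^r/r!$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
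For $r=\lceil4\log k/\log\log k\rceil$ we have $r!=k^{4+o(1)}$ and $2^r=k^{o(1)}$. By Lemma~\ref{lem:random}, $P$ is $r$-repetition-free with probability $1-o(1)$, and then Theorem~\ref{thm:main} applies.
\end{proof}

\section{From one density bound to a linear bound}
\label{sec:transfer}

Fix a permutation matrix $P$. Let $E(m,n)$ be the largest number of $1$-entries in an $m\times n$ matrix that avoids at least one of $P$ and its transpose $P^T$. Transposing shows that
\[
E(m,n)=E(n,m)\qquad\text{and}\qquad E(n,n)=\ex_P(n).
\]

\begin{lemma}
\label{lem:product}
All positive integers $a,b,m,n$ satisfy
\[
E(am,n)\le E(a,b)\left(\frac{E(m,n)}{b}+m\right).
\]
\end{lemma}

\begin{proof}
Let $A$ be an $am\times n$ matrix avoiding $Q\in\{P,P^T\}$. Cut $A$ into $m$ bands of $a$ rows, and let $w_i$ be the number of nonzero columns of the $i$th band. Contracting the bands gives $\sum_iw_i\le E(m,n)$. The nonzero columns of the $i$th band can be split into at most $w_i/b+1$ groups of at most $b$ columns. Each group avoids $Q$, so it has at most $E(a,b)$ $1$-entries. Summing over $i$ gives the inequality.
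\end{proof}

We use the lemma first to bound the density of one tall rectangle, and then again with this rectangle transposed.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Set
\[
q=1-1/h,\qquad \lambda=hu,\qquad t=3\lambda^2,\qquad s=\lceil h\ln t\rceil,\qquad N=u^s.
\]
We must show that $c_P\le N$.

Let $y_i=E(u^i,t)/u^i$, so that $y_0\le t$. Since $E(u,u)\le qu^2$, Lemma~\ref{lem:product} with $a=b=u$, $m=u^i$ and $n=t$ gives $y_{i+1}\le q(y_i+u)$. Hence
\[
y_s\le q^st+(q+q^2+\cdots)u\le 1+(h-1)u\le\lambda,
\]
which means that $E(t,N)=E(N,t)\le\lambda N$. Now Lemma~\ref{lem:product} with $a=t$ and $b=N$ gives
\begin{equation}
\label{eq:step}
E(tm,n)\le\lambda\bigl(E(m,n)+Nm\bigr)\qquad\text{for all }m,n\ge1.
\end{equation}
Suppose that $E(n,n)\le Nn$, which is true for $n=1$. Two applications of~\eqref{eq:step} yield
\begin{align*}
E(n,tn)=E(tn,n)&\le2\lambda Nn,\\
E(tn,tn)&\le\lambda(2\lambda Nn+Nn)\le N\cdot tn.
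\end{align*}
By induction, $\ex_P(n)\le Nn$ whenever $n$ is a power of $t$. Therefore $c_P\le N$.
\end{proof}

\section{Repetition-free patterns in nearly full matrices}
\label{sec:embedding}

We first find $P$ in a matrix that has few $0$-entries in each row and column. Theorem~\ref{thm:main} will then follow from Theorem~\ref{thm:transfer}.

\begin{lemma}
\label{lem:embedding}
Let $k,r,v$ be positive integers with $8rv^3\le k$. If each row and each column of a $4k\times4k$ matrix $B$ has at most $v$ $0$-entries, then $B$ contains every $r$-repetition-free $k$-permutation matrix $P$.
\end{lemma}

\begin{proof}
For each integer $l$ with $0\le l<k/v$, let the \emph{strip} $S_l$ be the set of $1$-entries of $P$ in the columns $lv+1,\dots,(l+1)v$. For $x\in[k]^2$ and $d\in\{0,\dots,v\}$, consider the translate
\[
S_l(x,d)=S_l+x+(0,lv+d).
\]
It lies inside $B$, because $lv<k$ and $v\le k$. For a fixed $x=(x_1,x_2)$, all strips move down by the same amount $x_1$. They also keep their left-to-right order, since $S_l(x,d)$ lies in the columns $x_2+2lv+1,\dots,x_2+2(l+1)v$ for every $d$. So $B$ contains $P$ if for each $l$ there is a $d$ such that $S_l(x,d)$ covers only $1$-entries.

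Suppose that $B$ avoids $P$. Then for every $x\in[k]^2$ there is an $l$ such that $S_l(x,d)$ covers a $0$-entry for all $d\in\{0,\dots,v\}$. Choose $p\in S_l$ for which
\[
z=p+x+(0,lv)
\]
is a $0$-entry. Let $z^+=z+(0,d)$ be the first $1$-entry to the right of $z$ in its row. It exists, and $d\le v$, because the row has at most $v$ $0$-entries. For this $d$, choose $p'\in S_l$ for which
\[
z'=p'+x+(0,lv+d)
\]
is a $0$-entry. Since $z^+$ is a $1$-entry and $z'$ is not, we have
\begin{equation}
\label{eq:difference}
p'-p=z'-z^+\ne(0,0).
\end{equation}

The triple $(z,z',p)$ determines $x$, as $p$ determines $l$. We count the possible triples.
\begin{itemize}
\item There are at most $4kv$ choices for the $0$-entry $z$, and $z$ determines $z^+$.
\item The entries $p$ and $p'$ are in the same strip, so by~\eqref{eq:difference} the columns of $z'$ and $z^+$ differ by less than $v$. This leaves fewer than $2v^2$ choices for the $0$-entry $z'$.
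\item Given $z$ and $z'$, the vector $p'-p$ is fixed by~\eqref{eq:difference}, so there are fewer than $r$ choices for $p$.
\end{itemize}
Thus the $k^2$ vectors $x$ give fewer than $8rkv^3\le k^2$ distinct triples, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $P$ is $k$-repetition-free, we may assume that $r\le k$. Set
\[
u=5k,\qquad h=\bigl\lceil50r^{1/3}k^{2/3}\bigr\rceil,\qquad v=\bigl\lfloor\tfrac12(k/r)^{1/3}\bigr\rfloor.
\]
Let $A$ be a $u\times u$ matrix with at most $u^2/h$ $0$-entries. As
\[
\frac{u^2}{h}\le\frac k2\left(\frac kr\right)^{1/3}<k(v+1),
\]
fewer than $k$ rows and fewer than $k$ columns of $A$ have more than $v$ $0$-entries. So $A$ has a $4k\times4k$ submatrix with at most $v$ $0$-entries in each row and each column. This submatrix contains $P$, trivially if $v=0$ and by Lemma~\ref{lem:embedding} otherwise.

Hence $\ex_P(u)\le(1-1/h)u^2$. Since $h\le50k$, Theorem~\ref{thm:transfer} gives
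\[
\log c_P\le\bigl\lceil h\ln(3h^2u^2)\bigr\rceil\log u=O(r^{1/3}k^{2/3}\log^2k).\qedhere
\]
\end{proof}

\section{Concluding remarks}

\subsection{Other uses of Theorem~\ref{thm:transfer}}

Every $k$-permutation matrix satisfies $\ex_P(k)\le k^2-1$. With $u=k$ and $h=k^2$, Section~\ref{sec:transfer} is therefore by itself a proof of the Marcus--Tardos theorem, though with a worse constant.

Theorem~\ref{thm:transfer} also shortens the proof of Geneson's stronger bound for random matrices. He shows~\cite[Sections 2 and 3]{Geneson} that almost all $k$-permutation matrices satisfy its hypothesis with $u=4k$ and $h=O(\sqrt{k\log k})$. His bound $c_P\le2^{O(\sqrt k\log^{5/2}k)}$ then follows with no appeal to~\cite[Theorem 1.5]{CK} or to the Marcus--Tardos recursion.

\subsection{The logarithmic factors}

Both logarithms in the exponent of Theorem~\ref{thm:main} arise in Section~\ref{sec:transfer}. We need about $h\ln t$ steps to reduce the density, and each step multiplies the number of rows by $u$. For $r=k$, Fox's bound $2^{O(k)}$ shows that neither logarithm is necessary.

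\begin{question}
Does every $r$-repetition-free $k$-permutation matrix $P$ satisfy $c_P\le2^{O(r^{1/3}k^{2/3})}$?
\end{question}

\begin{thebibliography}{9}

\bibitem{CK}
J.~Cibulka and J.~Kyn\v{c}l, Better upper bounds on the F\"uredi--Hajnal limits of permutations, arXiv:1607.07491. Extended abstract in {\em Proceedings of the Twenty-Eighth Annual ACM-SIAM Symposium on Discrete Algorithms\/} (2017), 2280--2293. Statement numbers refer to the full version.

\bibitem{Fox}
J.~Fox, Stanley--Wilf limits are typically exponential (2013), arXiv:1310.8378.

\bibitem{FurediHajnal}
Z.~F\"uredi and P.~Hajnal, Davenport--Schinzel theory of matrices, {\em Discrete Math.\/} {\bf 103}(3) (1992), 233--251.

\bibitem{Geneson}
J.~Geneson, Typical growth of the F\"uredi--Hajnal and Stanley--Wilf limits (2026), arXiv:2610.02707.

\bibitem{Klazar}
M.~Klazar, The F\"uredi--Hajnal conjecture implies the Stanley--Wilf conjecture, {\em Formal power series and algebraic combinatorics (Moscow, 2000)\/}, Springer, Berlin (2000), 250--255.

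\bibitem{MarcusTardos}
A.~Marcus and G.~Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, {\em J. Combin. Theory Ser. A\/} {\bf 107}(1) (2004), 153--160.

\bibitem{PachTardos}
J.~Pach and G.~Tardos, Forbidden paths and cycles in ordered graphs and matrices, {\em Israel J. Math.\/} {\bf 155} (2006), 359--380.

\end{thebibliography}

\end{document}
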